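# A counting proof of the existence of infinite class field towers ramified at one prime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that for every prime $p$ there is a number field, ramified over $\mathbb Q$ only at $p$ and $\infty$, with an infinite $p$-class field tower. This contains the main theorems of Hoelscher and of Hajir, Maire and Ramakrishna. We adjoin the $p$-th roots of a few randomly chosen units to the Hilbert class field of a cyclotomic field. A count of inertia elements then shows that the classical Golod–Shafarevich criterion applies.

## 1. Introduction

### Previous results

Golod and Shafarevich [GS] proved that infinite class field towers exist. Schmithals [Sm] and Schoof [Sc] found examples ramified over $\mathbb Q$ at only one finite prime. Hoelscher [Ho, Theorem 1.1] stated the following criterion.

**Theorem H.** *Let $p$ be a prime. Suppose that for some $m$ the field $\mathbb Q(\zeta_{p^m})$ has a cyclic unramified extension $H_0$ of prime degree $\ell$ satisfying one of the following conditions:*

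* *(I) $p$ divides the class number of $H_0$, $p$ is regular, and $f^2-4f\ge 2\ell\varphi(p^m)$, where $f$ is the order of $p$ modulo $\ell$;*
* *(II) $p$ does not divide the class number of $H_0$, and $\ell\ge 2\varphi(p^{m+1})+4$.*

*Then some number field ramified over $\mathbb Q$ only at $p$ and $\infty$ has an infinite class field tower.*

Hoelscher applied this to $p=2,3,5$. The argument in case (II) requires a cyclic degree $p$ extension of $H_0$ ramified at exactly one prime. Hajir, Maire and Ramakrishna [HMR, final remark] observed that the existence of this extension is not established in [Ho].

By a different method, they proved that for *every* prime $p$ some solvable number field ramified only at $p$ and $\infty$ has an infinite $p$-class field tower. Theirs is the only complete earlier proof of Theorem H that I know.

### What is new

We give a simpler proof, which also describes the field.

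**Theorem 1.** *Let $p$ be any prime. Let $K=\mathbb Q(\zeta_{p^m})$ have degree $n$, class number $h$ and Hilbert class field $H$. For all sufficiently large $m$,*

$$
n\ge 16\qquad\text{and}\qquad h\ge p^{n+2}. \tag{1}
$$

*Whenever (1) holds, some field $L$ obtained from $H$ by adjoining $p$-th roots of at most $n+2$ units has an infinite $p$-class field tower. This field is ramified over $\mathbb Q$ only at $p$ and $\infty$.*

The $p$-class field tower is contained in the class field tower. So Theorem 1 proves Theorem H in full, without using (I) or (II).

The proof in [HMR] first passes to the top of the class field tower of $H$, if that tower is finite. It then takes the Koch–Shafarevich presentation of the Galois group of the maximal pro-$p$ extension unramified outside $p$. It cuts this group by local commutators, and again by high powers of local generators. It proves the quotient infinite using Vinberg's depth-weighted refinement of the Golod–Shafarevich inequality. A final base change removes the remaining ramification.

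We replace all these steps by one averaging argument in a finite vector space. No group presentation or cohomology occurs outside the classical criterion (A) below, on which [Ho] also relies. There is no division into cases.

The cost is a larger value of $m$. We need $h\ge p^{n+2}$, whereas [HMR] needs $h\ge8$. Both bounds come from the standard analytic estimates for cyclotomic class numbers in [Wa].

Several ideas are borrowed. Splitting a principal prime in a Hilbert class field is a device of [Sc], applied to $1-\zeta_{p^m}$ in [Ho] and [HMR]. Joshi and McLeman [JM] combine that device with the growth of class numbers. Absorbing the ramification of a Kummer extension in a subfield is the principle of genus theory, and is also used in [Ho]. The new step is to take the Kummer extension given by *all* the units, and to let a *random* small subfield absorb *most* of its ramification. We therefore never have to construct an extension with prescribed ramification.

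## 2. Three textbook facts

Besides Kummer theory, Dirichlet's unit theorem and the basic properties of the Hilbert class field, we use the following.

**(A) The Golod–Shafarevich criterion** [GS], in the form given in [Ro]. Let $L$ be a totally complex number field, and let $d=\dim_{\mathbb F_p}\mathrm{Cl}(L)/\mathrm{Cl}(L)^p$. The $p$-class field tower of $L$ is infinite if

$$
d\ \ge\ 2+2\sqrt{\tfrac12[L:\mathbb Q]+1}.
$$

**(B) Local $p$-th powers** [Ne, Chapter II, (5.7) and (5.8)]. If $F/\mathbb Q_p$ has degree $n$ and $\zeta_p\in F$, then $|F^\times/F^{\times p}|=p^{n+2}$. Hence, by Kummer theory, every abelian extension of $F$ of exponent dividing $p$ has degree at most $p^{n+2}$.

**(C) Growth of cyclotomic class numbers.** For fixed $p$, the class number $h$ and degree $n$ of $\mathbb Q(\zeta_{p^m})$ satisfy $h^{1/n}\to\infty$ as $m\to\infty$.

Fact (C) is immediate from [Wa, Theorem 4.20], which says that the relative class number $h_q^-$ of $\mathbb Q(\zeta_q)$ satisfies $\log h_q^-\sim\frac14\varphi(q)\log q$. For completeness, the appendix gives a short direct proof of (C).

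## 3. Proof of Theorem 1

By (C), condition (1) holds for all large $m$. Fix any $m$ satisfying (1).

**Step 1. A large Kummer extension with small inertia groups.**

The field $H$ is totally complex, has degree $nh$, and is ramified over $\mathbb Q$ only at $p$ and $\infty$. The unique prime $(1-\zeta_{p^m})$ of $K$ above $p$ is principal, so it splits completely in $H$. Thus $H$ has exactly $h$ primes above $p$, and the completion at each has degree $n$ over $\mathbb Q_p$.

Put

$$
E=\mathcal O_H^\times,\qquad M=H\bigl(\sqrt[p]{E}\bigr),\qquad G=\operatorname{Gal}(M/H).
$$

By the unit theorem, $E$ is the product of $\mathbb Z^{nh/2-1}$ and a finite cyclic group containing $\zeta_p$. Also $E\cap H^{\times p}=E^p$. By Kummer theory, $G$ is therefore an $\mathbb F_p$-vector space with

$$
\dim G=\dim E/E^p=nh/2.
$$

For a unit $u$, the polynomial $T^p-u$ has discriminant $\pm p^pu^{p-1}$. So $M/H$ is unramified outside $p$. Since $G$ is abelian, each of the $h$ primes of $H$ above $p$ has a single inertia group in $G$. By (B), this group has order at most $p^{n+2}$.

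Let $X$ be the set of nonzero elements in the union of these $h$ inertia groups. Then

$$
|X|\le h\,p^{n+2}.
$$

**Step 2. A random subfield.**

Choose a linear map $\lambda\colon G\to\mathbb F_p^{\,n+2}$ uniformly at random. Each nonzero element of $G$ lies in $\ker\lambda$ with probability $p^{-(n+2)}$. The expected size of $X\cap\ker\lambda$ is therefore at most $h$. Fix a map $\lambda$ whose kernel $N$ satisfies

$$
|X\cap N|\le h.
$$

Let $L=M^N$ be the fixed field of $N$. Since $N$ has codimension at most $n+2$, Kummer theory shows that $L$ is generated over $H$ by $p$-th roots of at most $n+2$ units. Like $M$, it is ramified over $\mathbb Q$ only at $p$ and $\infty$. By (1),

$$
[L:\mathbb Q]\le nh\,p^{n+2}\le nh^2. \tag{2}
$$

**Step 3. The class group of $L$.**

Let $J\subseteq N$ be the span of $X\cap N$, so that $\dim J\le h$. The inertia groups of $M/L$ are the intersections with $N$ of those of $M/H$. They all lie in $J$. Hence $M^J/L$ is an everywhere unramified abelian extension with group $N/J$.

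It follows that the $p$-rank $d$ of $\mathrm{Cl}(L)$ satisfies

$$
d\ \ge\ \dim N-\dim J\ \ge\ \frac{nh}{2}-(n+2)-h.
$$

By (1), we have $h\ge n+4$ and $n\ge16$. So $d-2\ge(\frac n2-2)h\ge\frac38nh$. Using $n\ge16$ again, and then (2), we get

$$
(d-2)^2\ \ge\ \tfrac{9}{64}n^2h^2\ \ge\ \tfrac94\,nh^2\ \ge\ 2nh^2+4\ \ge\ 4\left(\tfrac12[L:\mathbb Q]+1\right).
$$

By (A), the $p$-class field tower of $L$ is infinite. This proves Theorem 1, and with it Theorem H. $\qquad\blacksquare$

## 4. A canonical example

The random choice can be removed from the statement. This gives the main theorem of [HMR] with a canonical field, whose Galois group has derived length bounded independently of $p$.

**Corollary 2.** *Let $p$ be any prime, and let $H$ be the Hilbert class field of $\mathbb Q(\zeta_{p^m})$. For all sufficiently large $m$, the field*

$$
M=H\Bigl(\sqrt[p]{\mathcal O_H^\times}\Bigr)
$$

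*has an infinite $p$-class field tower. It is Galois over $\mathbb Q$, it is ramified only at $p$ and $\infty$, and $\operatorname{Gal}(M/\mathbb Q)$ is solvable of derived length at most $3$.*

*Proof.* By Theorem 1, a subfield $L\subseteq M$ has an infinite unramified pro-$p$ extension $\Omega$. Then $\Omega M$ is an infinite unramified pro-$p$ extension of $M$. The ramification of $M$ was determined in Step 1.

The field $H$ is Galois over $\mathbb Q$ and its unit group is Galois stable, so $M$ is Galois over $\mathbb Q$. Each step of $\mathbb Q\subseteq K\subseteq H\subseteq M$ is abelian. $\qquad\blacksquare$

## Appendix. A direct proof of (C)

This classical argument is an alternative to citing [Wa, Theorem 4.20]. For $p^m>2$, the relative class number formula [Wa, Theorems 4.9 and 4.17] gives

$$
h\ \ge\ h^-=Qw\prod_\chi a_\chi,\qquad a_\chi=\frac{\sqrt{f_\chi}}{2\pi}\,|L(1,\chi)|>0.
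$$

Here $Q\in\{1,2\}$, and $w$ is the number of roots of unity in $K$. The product runs over the $n/2$ odd primitive Dirichlet characters whose conductor $f_\chi$ divides $p^m$.

It suffices to show that $a_\chi\to\infty$ as $f=f_\chi\to\infty$ through powers of $p$. Indeed, for any $C>0$, all but finitely many of these numbers $a_\chi$ then exceed $C^2$. Hence $h\ge cC^n$, with $c>0$ independent of $m$.

If $f>\max(p,8)$, then $\chi$ and $\chi^2$ are both nonprincipal, so their partial sums are bounded by $f$. Splitting the Dirichlet series at the $f$-th term and summing the tails by parts gives

$$
|L(s,\chi^2)|\ll\log f,\qquad |L'(s,\chi)|\ll(\log f)^2\qquad(1\le s\le2),
$$

with absolute implied constants. The Euler products and the inequality $3+4\cos\theta+\cos2\theta\ge0$ give

$$
\zeta(s)^3\,|L(s,\chi)|^4\,|L(s,\chi^2)|\ge1\qquad(s>1).
$$

Take $s=1+(\log f)^{-10}$, so that $\zeta(s)\ll(\log f)^{10}$. Then

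$$
|L(s,\chi)|\gg(\log f)^{-31/4},\qquad |L(s,\chi)-L(1,\chi)|\ll(\log f)^{-8}.
$$

Since $31/4<8$, we obtain $a_\chi\gg\sqrt f\,(\log f)^{-31/4}$ for large $f$. This tends to infinity. $\qquad\blacksquare$

## References

[GS] E. S. Golod and I. R. Shafarevich, *On the class field tower*, Izv. Akad. Nauk SSSR Ser. Mat. **28** (1964), 261–272.

[HMR] F. Hajir, C. Maire and R. Ramakrishna, *Infinite class field towers of number fields of prime power discriminant*, Adv. Math. **373** (2020), 107318; arXiv:1904.07062.

[Ho] J. L. Hoelscher, *Infinite class field towers*, Math. Ann. **344** (2009), 923–928; arXiv:0802.3461.

[JM] K. Joshi and C. McLeman, *Infinite Hilbert class field towers from Galois representations*, Int. J. Number Theory **7** (2011), 1–8; arXiv:1005.3003.

[Ne] J. Neukirch, *Algebraic Number Theory*, Grundlehren der mathematischen Wissenschaften 322, Springer, 1999.

[Ro] P. Roquette, *On class field towers*, in *Algebraic Number Theory* (J. W. S. Cassels and A. Fröhlich, eds.), Academic Press, 1967, 231–249.

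[Sc] R. Schoof, *Infinite class field towers of quadratic fields*, J. Reine Angew. Math. **372** (1986), 209–220.

[Sm] B. Schmithals, *Konstruktion imaginärquadratischer Körper mit unendlichem Klassenkörperturm*, Arch. Math. (Basel) **34** (1980), 307–312.

[Wa] L. C. Washington, *Introduction to Cyclotomic Fields*, 2nd ed., Graduate Texts in Mathematics 83, Springer, 1997.
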